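\documentclass[12pt]{amsart}
\usepackage{latexsym, amssymb, amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\Hes}{\operatorname{Hes}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Eventual Vanishing and Hessian Nilpotency]
{Eventual Vanishing of Laplacian Powers and Hessian Nilpotency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta$ be the Laplace operator in $z=(z_1,\cdots,z_n)$.
W. Zhao conjectured in 2004 that a power series $P(z)$ of order at least $2$
with $\Delta^mP^m=0$ for all large $m$ has a nilpotent Hessian matrix.
We prove this for all polynomials and all entire functions, and we disprove it
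by a rational function in four variables. For a polynomial $P$ of degree
$d\geq 2$ we show more: if $f\neq 0$ is any polynomial and
$\Delta^m(fP^m)=0$ for $M<m\leq (d-1)M+\deg f+n$, then $\Hes P$ is nilpotent.
If $\Hes P$ is not nilpotent, then $\Delta^m(fP^m)$ has the largest possible
order of growth, at a rate bounded below by the eigenvalues of $\Hes P$.
These results come from a formula that recovers $\det(I-t\Hes P)$ from the
sequence $\Delta^m(fP^m)$ along the light rays of a wave equation.
The analogous statement for operators of order three or more is false.
As an application, we characterize the invertibility of $z-t\nabla P$ by the
sequence $\Delta^mP^{m+1}$ alone, with no Jacobian condition assumed.
\end{abstract}

\keywords{Hessian nilpotent polynomials, the vanishing conjecture,
the wave equation, the Jacobian conjecture.}
\subjclass[2020]{14R15, 31B30, 35L05.}

\maketitle
\tableofcontents

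\section{\bf Introduction}\label{S1}

Let $z=(z_1,\cdots,z_n)$ and $\Delta=\sum_{i=1}^n \p^2/\p z_i^2$.
A power series $P(z)$ is called HN ({\it Hessian nilpotent}) if its Hessian
matrix $\Hes P$ is nilpotent. By the reductions in \cite{BCW} and \cite{BE},
Keller's Jacobian conjecture \cite{K} is equivalent to the invertibility of
the maps $z-\nabla P$ with $P$ an HN polynomial.
W. Zhao \cite{Z1} expressed both the hypothesis and the conclusion through
the Laplace operator. For $P$ of order at least $2$, he proved that $P$ is HN
if and only if $\Delta^mP^m=0$ for all $m\geq 1$. He also proved that, for such
an HN polynomial, $z-t\nabla P$ has a polynomial inverse if and only if
$\Delta^mP^{m+1}=0$ for $m\gg 0$. His {\it vanishing conjecture} asserted that
the first kind of vanishing implies the second. It fell with the Jacobian
conjecture, which L. Alp\"oge \cite{A} disproved in July 2026.
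Explicit quartic counterexamples are given in \cite{P} and \cite{B}.

Three of the four conjectures in \cite{Z1} are equivalent to the Jacobian
conjecture. The fourth, Conjecture 4.4, runs in the opposite direction:
{\it if $P\in\bC[[z]]$ has order at least $2$ and $\Delta^mP^m=0$ for
$m\gg0$, then $P$ is HN}. Zhao raised it again as Conjecture 6.4 of \cite{Z2},
and to our knowledge it has remained open, even for homogeneous polynomials.
It is modeled on the fact that a matrix is nilpotent once the traces of its
high powers vanish. The method of \cite{Z1} compares $\Delta^kP^k$ with
$\operatorname{Tr}\Hes^k P$ modulo the earlier terms of the two sequences,
so it gives no information if the first terms are not known to vanish.

In this paper we settle this conjecture. It is true for polynomials, in a
stronger and effective form (Theorem \ref{Window}):
{\it if $\deg P\leq d$ with $d\geq2$, if $f$ is a nonzero polynomial, and if}
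\[
\Delta^m(fP^m)=0\qquad\text{\it for }\ M<m\leq (d-1)M+\deg f+n,
\]
{\it then $P$ is HN}. The case $M=0$, $f=1$ is Zhao's criterion.
The conjecture is also true for entire functions. In fact, Theorem
\ref{Growth} shows that a nonzero eigenvalue $\mu$ of $\Hes P$ forces
$\Delta^m(fP^m)$ to grow, along a subsequence, essentially as fast as
$(2|\mu|)^m\,m!^2$ on an explicit polydisc. This is in the spirit of the
theorem of J. J. Duistermaat and W. van der Kallen \cite{DK} on constant terms
of powers of a Laurent polynomial.

For general power series the conjecture is false. Theorem \ref{Rational}
gives a rational counterexample for every $n\geq 4$, while Proposition
\ref{TwoVar} shows that there is no counterexample for $n\leq 2$.
The order of the operator matters too. By Theorem \ref{Order}, the implication
``$\Lambda^mP^m=0$ for $m\gg0$ implies $\Lambda^mP^m=0$ for all $m\geq1$''
holds for all polynomials $P$ and all homogeneous operators $\Lambda$ of
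order $r$ with constant coefficients exactly when $r\leq2$.

One remark concerns the method. We replace $P$ by $P+s$ and sum the terms
$\Delta^k(f(P+s)^k)$ into a generating function $\Phi(s,t,z)$, which solves a
wave equation. By the binomial theorem, $\Phi$ is determined linearly by the
sequence $\Delta^m(fP^m)$. On the other hand, along the light ray issuing from
a point $a$, the function $\Phi$ equals $f(a)\det(I-t\Hes P(a))^{-1/2}$
(Theorem \ref{Main}). A nonzero eigenvalue thus produces a singularity of
$\Phi$, which a terminating sequence of polynomials cannot produce.
The heat kernel expression behind $\Phi$ appears, for HN series, in the first
proof of Theorem 3.4 in \cite{Z1}. The determinant is the familiar one-loop
factor of a Gaussian integral; see \cite{M} for Feynman expansions in this
setting.

The paper is arranged as follows. In Section \ref{S2} we fix notation and
prove the formula for the Hessian determinant. Sections \ref{S3} and \ref{S4}
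treat polynomials and entire functions, respectively. Section \ref{S5}
contains the counterexamples. In Section \ref{S6} we return to the vanishing
conjecture. We remove the nilpotency hypothesis from Zhao's criterion of
invertibility, and we describe all $f$ for which $\Delta^m(fP^m)$ is
eventually zero.

Finally, we note what is not done here. The case of power series in exactly
three variables is left open. We also obtain nothing on the plane Jacobian
conjecture, or on the least dimension in which the vanishing conjecture fails.

\section{\bf The Hessian Determinant and Powers of the Laplacian}\label{S2}

In this section we introduce the series $\Phi$ and compute it along rays.

\subsection{Notation and Conventions}

\begin{enumerate}
\item We work over $\bC$. We write $\la\cdot,\cdot\ra$ for the standard
bilinear form on $\bC^n$, $\nabla P$ for the gradient of $P$, and $o(P)$ for
its order at the origin. We do not assume $o(P)\geq2$ unless we say so.

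\item For $a\in\bC^n$ we set $\|a\|=\max_i|a_i|$. For an entire function $g$
we set $\|g\|_R=\max_{\|z\|\leq R}|g(z)|$.

\item For a given $P$ and a point $a$ we set
\[
\chi_a(t)=\det(I-t\Hes P(a)).
\]
Thus $\Hes P(a)$ is nilpotent if and only if $\chi_a=1$.
The series $\chi_a^{-1/2}\in\bC[[t]]$ is taken with constant term $1$.

\item The {\it ray} of $P$ at $a$ is the line $t\mapsto(s_a(t),t,z_a(t))$,
where
\begin{equation}\label{Ray}
s_a(t)=-P(a)+\frac t2\la\nabla P(a),\nabla P(a)\ra,\qquad
z_a(t)=a-t\nabla P(a).
\end{equation}
\end{enumerate}

For two functions or power series $f$ and $P$, we set
\begin{align}
g_m(z)&=\frac{\Delta^m(fP^m)}{2^m\,m!^2}\qquad (m\geq0),\label{Def-g}\\
\Phi(s,t,z)&=\sum_{k=0}^\infty\frac{t^k}{2^k\,k!^2}\,
\Delta^k\big(f\,(P+s)^k\big).\label{Def-Phi}
\end{align}
The latter is a formal power series in $t$ whose coefficients are polynomials
in $s$. Expanding $(P+s)^k$ and writing $k=m+j$, we get
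\begin{equation}\label{Expand}
\Phi(s,t,z)=\sum_{m,j\geq0}\frac{m!}{j!\,(m+j)!}
\Big(\frac{st}2\Big)^jt^m\,\Delta^jg_m(z).
\end{equation}

\subsection{The Values of $\Phi$ along Rays}

We begin with the case of a quadratic form.

\begin{lemma}\label{Quad}
Let $A$ be a symmetric $n\times n$ matrix and $q(z)=\frac12\la z,Az\ra$. Then
\begin{equation}\label{E-Quad}
\sum_{k=0}^\infty\frac{t^k}{2^k\,k!^2}\,\Delta^kq^k=\det(I-tA)^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The coefficients of both sides are polynomials in the entries of $A$, and are
invariant under the complex orthogonal group. Symmetric matrices with distinct
eigenvalues are dense and orthogonally diagonalizable. So we may assume that
$A$ is diagonal, with entries $a_1,\cdots,a_n$. Expanding $\Delta^k$ and $q^k$
by the multinomial theorem gives
\[
\frac{\Delta^kq^k}{2^k\,k!^2}=\sum_{\alpha_1+\cdots+\alpha_n=k}\ \prod_{i=1}^n
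\binom{2\alpha_i}{\alpha_i}\Big(\frac{a_i}4\Big)^{\alpha_i}.
\]
This is the coefficient of $t^k$ in $\prod_i(1-a_it)^{-1/2}$.
\end{proof}

The following formula is the basis of the paper.

\begin{theo}\label{Main}
Let $f$ and $P$ be power series centered at $a\in\bC^n$. Then, in $\bC[[t]]$,
\begin{equation}\label{E-Main}
\Phi(s_a(t),t,z_a(t))=f(a)\,\det(I-t\Hes P(a))^{-1/2}.
\end{equation}
\end{theo}

\begin{proof}
After a translation we may assume $a=0$. Write
\[
P=c+\la b,z\ra+\widetilde P,\qquad o(\widetilde P)\geq2,
\]
so that $z_0(t)=-tb$ and $s_0(t)=-c+\frac t2\la b,b\ra$.

Let $\lambda$ be a new variable. We compute with power series in $t$ whose
coefficients are Laurent series in $\lambda$ over $\bC[[z]][s]$.
Let $\CT$ denote the operation of taking the coefficient of $\lambda^0$ in
each coefficient, and set
\[
E=\exp\Big(\frac{t}{2\lambda}\Delta\Big)
=\sum_{k=0}^\infty\frac{t^k\Delta^k}{(2\lambda)^k\,k!}.
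\]
The coefficient of $\lambda^k$ in $fe^{\lambda(P+s)}$ is $f(P+s)^k/k!$. Hence
\begin{equation}\label{E-CT}
\Phi(s,t,z)=\CT\big[e^{\lambda s}E(fe^{\lambda P})\big].
\end{equation}

For any $g$ we have
\[
\Delta(e^{\lambda\la b,z\ra}g)=e^{\lambda\la b,z\ra}
\big(\Delta+2\lambda\la b,\nabla\ra+\lambda^2\la b,b\ra\big)g.
\]
The three operators in the parentheses commute, and $\exp(t\la b,\nabla\ra)$
is the translation $z\mapsto z+tb$. Therefore
\[
E(fe^{\lambda P})(z)=
\exp\Big(\lambda\big(c+\la b,z\ra+\tfrac t2\la b,b\ra\big)\Big)\,
E(fe^{\lambda\widetilde P})(z+tb).
\]
At $z=-tb$ the exponential factor is $e^{-\lambda s_0(t)}$.
The substitutions $z=-tb$ and $s=s_0(t)$ are well defined and commute with
$\CT$. So Eq.\,(\ref{E-CT}) gives
\[
\Phi(s_0(t),t,z_0(t))=\CT\big[E(fe^{\lambda\widetilde P})(0)\big]
=\sum_{k=0}^\infty\frac{t^k}{2^k\,k!^2}\,\Delta^k(f\widetilde P^k)(0).
\]

Let $q=\frac12\la z,\Hes P(0)z\ra$. The value $\Delta^k(f\widetilde P^k)(0)$
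depends only on the homogeneous part of degree $2k$ of $f\widetilde P^k$,
which is $f(0)q^k$. Lemma \ref{Quad} completes the proof.
\end{proof}

As a first consequence, we recover one half of \cite[Theorem 4.3]{Z1}.
We include the proof because we need it without a hypothesis on $o(P)$.

\begin{corol}\label{Easy}
If $P$ is an HN entire function, then $\Delta^mP^m=0$ for all $m\geq1$.
\end{corol}

\begin{proof}
Take $f=1$ and $k\geq1$, and suppose that $g_m=0$ for $1\leq m<k$.
By Eq.\,(\ref{Expand}), we have $\Phi\equiv1+t^kg_k(z)$ modulo $t^{k+1}$.
Since $\chi_a=1$, Eq.\,(\ref{E-Main}) gives $g_k(a)=0$ for every $a$.
The corollary follows by induction on $k$.
\end{proof}

The next proposition explains the word ``ray''. It will be used only in
Section \ref{S6}.

\begin{propo}\label{Wave}
Let $f,P\in\bC[z]$. Then $\Phi$ is the unique element of $\bC[s,z][[t]]$
that satisfies Eq.\,$(\ref{E-Main})$ for all $a\in\bC^n$ and solves
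\begin{equation}\label{E-Wave}
2\,\frac{\p^2\Phi}{\p s\,\p t}=\Delta\Phi,\qquad \Phi(s,0,z)=f(z).
\end{equation}
\end{propo}

\begin{proof}
Applying $2\p_s\p_t$ to the $k$-th term of Eq.\,(\ref{Def-Phi}) gives $\Delta$
of the $(k-1)$-st term. So $\Phi$ solves Eq.\,(\ref{E-Wave}).
Suppose that two solutions differ by $t^kw(s,z)$ modulo $t^{k+1}$.
The initial condition allows us to assume $k\geq1$.
The differential equation gives $\p_sw=0$, and Eq.\,(\ref{E-Main}) gives
$w(-P(a),a)=0$ for all $a$. Hence $w=0$.
\end{proof}

\section{\bf A Criterion for Hessian Nilpotency of Polynomials}\label{S3}

We now prove Zhao's conjecture for polynomials.

\begin{theo}\label{Window}
Let $P,f\in\bC[z]$ with $f\neq0$ and $\deg P\leq d$, where $d\geq2$.
Suppose that, for some integer $M\geq0$,
\begin{equation}\label{E-Window}
\Delta^m(fP^m)=0\qquad\text{for }\ M<m\leq(d-1)M+\deg f+n.
\end{equation}
Then $P$ is HN.
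\end{theo}

\begin{proof}
Set $B=(d-1)M+\deg f$. Fix a point $a$ with $f(a)\neq0$, and write
\[
\chi_a(t)=\sum_{i=0}^nc_it^i,\qquad
D(t)=\chi_a(t)^{-1/2}=\sum_{k=0}^\infty D_kt^k.
\]
We substitute the ray (\ref{Ray}) in Eq.\,(\ref{Expand}).
The polynomial $\Delta^jg_m$ is zero or has degree at most
$\deg f+md-2m-2j$. Both $s_a(t)$ and $z_a(t)$ have degree at most $1$ in $t$.
So the term with indices $(m,j)$ becomes a polynomial in $t$ of degree at most
\[
2j+m+(\deg f+md-2m-2j)=(d-1)m+\deg f.
\]
Hence the terms with $m\leq M$ have degree at most $B$.
The terms with $M<m\leq B+n$ are zero by Eq.\,(\ref{E-Window}).
The remaining terms are divisible by $t^{B+n+1}$.
By Theorem \ref{Main} the sum of all terms is $f(a)D(t)$, so
\begin{equation}\label{E-Zeros}
D_{B+1}=D_{B+2}=\cdots=D_{B+n}=0.
\end{equation}

The series $D$ satisfies $\chi_aD'+\frac12\chi_a'D=0$. Since $c_0=1$,
this means that
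\[
kD_k=-\sum_{i=1}^n\Big(k-\frac i2\Big)c_iD_{k-i}\qquad(k\geq1),
\]
where $D_l=0$ for $l<0$. By Eq.\,(\ref{E-Zeros}) and induction,
$D_k=0$ for all $k>B$. Thus $D$ is a polynomial, and $D^2\chi_a=1$ forces
$\chi_a=1$.

So $\Hes P(a)$ is nilpotent whenever $f(a)\neq0$. Such points are dense,
and therefore $P$ is HN.
\end{proof}

Together with Corollary \ref{Easy}, this gives the following.

\begin{corol}\label{Poly}
For any $P\in\bC[z]$, the following statements are equivalent.
\begin{enumerate}
\item $P$ is HN.
\item $\Delta^mP^m=0$ for all $m\geq1$.
\item $\Delta^mP^m=0$ for $m\gg0$.
\item There is a nonzero $f\in\bC[z]$ with $\Delta^m(fP^m)=0$ for $m\gg0$.
\end{enumerate}
\end{corol}

\begin{rmk}
The summand $n$ in Eq.\,$(\ref{E-Window})$ cannot be lowered.
Let $P$ be a quadratic form whose Hessian has the $n$-th roots of unity as its
eigenvalues. Then $\chi_a=1-t^n$, and Lemma \ref{Quad} shows that
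$\Delta^mP^m\neq0$ exactly when $n$ divides $m$.
\end{rmk}

\section{\bf Entire Functions and the Growth of $\Delta^m(fP^m)$}\label{S4}

Let $g$ be an entire function and $\rho>0$. The operator $\Delta^j$ is a sum of
$n^j$ partial derivatives of order $2j$, so Cauchy's estimates give
\begin{equation}\label{Cauchy}
|\Delta^jg(z)|\leq n^j\,(2j)!\,\rho^{-2j}\,\|g\|_{\|z\|+\rho}.
\end{equation}
In particular, for entire $f$ and $P$ and any $R$, the numbers
$\|g_m\|_R^{1/m}$ $(m\geq1)$ are bounded. The next theorem gives a bound in
the other direction.

\begin{theo}\label{Growth}
Let $f$ and $P$ be entire functions, and let $a$ be a point with $f(a)\neq0$.
Let $\mu\neq0$ be an eigenvalue of $\Hes P(a)$, and set $r=1/|\mu|$ and
$b=\nabla P(a)$. If
\begin{equation}\label{E-R}
R>\|a\|+r\|b\|+2\sqrt{n\big(r|P(a)|+\tfrac12r^2|\la b,b\ra|\big)},
\end{equation}
then
\begin{equation}\label{E-Growth}
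\limsup_{m\to\infty}
\left(\frac{\|\Delta^m(fP^m)\|_R}{2^m\,m!^2}\right)^{1/m}\geq|\mu|.
\end{equation}
\end{theo}

\begin{proof}
Suppose that the left side of Eq.\,(\ref{E-Growth}) is less than $1/r$.
We can then choose $r_1>r$ such that $\sum_mr_1^m\|g_m\|_R<\infty$ and such
that Eq.\,(\ref{E-R}) still holds with $r_1$ in place of $r$.
Set $\rho=R-\|a\|-r_1\|b\|>0$. For $|t|\leq r_1$ we have
\[
\|z_a(t)\|+\rho\leq R,\qquad 4n\,|t\,s_a(t)|\leq\rho^2.
\]

We have $m!/(m+j)!\leq1/j!$ and $(2j)!\leq4^jj!^2$.
So, by Eq.\,(\ref{Cauchy}), the term of Eq.\,(\ref{Expand}) with indices
$(m,j)$ is bounded on the ray, for $|t|\leq r_1$, by
\[
\left(\frac{2n\,|t\,s_a(t)|}{\rho^2}\right)^jr_1^m\|g_m\|_R
\leq2^{-j}\,r_1^m\|g_m\|_R.
\]
Hence the double series converges uniformly on the disc $|t|\leq r_1$.
Its sum $H(t)$ is holomorphic for $|t|<r_1$, and the Taylor series of $H$ is
the left side of Eq.\,(\ref{E-Main}). Therefore
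\[
H(t)^2\chi_a(t)=f(a)^2\qquad(|t|<r_1).
\]
At $t=1/\mu$ the left side is zero and the right side is not.
This is a contradiction.
\end{proof}

\begin{corol}\label{Entire}
Let $P$ and $f\neq0$ be entire functions such that
\[
\lim_{m\to\infty}\big(\|\Delta^m(fP^m)\|_R/m!^2\big)^{1/m}=0
\qquad\text{for every }R>0.
\]
Then $P$ is HN. In particular, an entire function $P$ with $\Delta^mP^m=0$
for $m\gg0$ is HN.
\end{corol}

\begin{proof}
By Theorem \ref{Growth}, the matrix $\Hes P(a)$ has no nonzero eigenvalue at
any point of the dense set where $f(a)\neq0$.
\end{proof}

\section{\bf Power Series and Operators of Higher Order}\label{S5}

In this section we show that the previous results extend neither to arbitrary
power series nor to operators of higher order.

\subsection{A Rational Counterexample}

Let $k\geq1$ and $n=2k+2$. After a linear change of variables, we may use
coordinates $u,v,x_1,y_1,\cdots,x_k,y_k$ in which
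\[
\Delta=\p_u\p_v+\sum_{i=1}^k\p_{x_i}\p_{y_i}.
\]
Set
\[
\tau=u+\frac{x_1y_1+\cdots+x_ky_k}{1+v}.
\]
This is the phase of a classical progressing wave, going back to
H. Bateman \cite{Ba}.

\begin{theo}\label{Rational}
The power series $P=\tau^2$ has order $2$ and is not HN, and
$\Delta^mP^m=0$ if and only if $m>k$. In particular, for every $n\geq4$ there
is a rational function $P$, of order $2$ at the origin, such that
\[
\Delta P\neq0\qquad\text{and}\qquad\Delta^mP^m=0\ \text{ for all }m\geq2.
\]
\end{theo}

\begin{proof}
Direct differentiation gives
\[
\tau_u=1,\qquad \tau_u\tau_v+\sum_{i=1}^k\tau_{x_i}\tau_{y_i}=0,\qquad
\Delta\tau=\frac k{1+v}.
\]
So, for any polynomial $h$ in one variable and any $j\geq0$,
\[
\Delta\frac{h(\tau)}{(1+v)^j}=(k-j)\,\frac{h'(\tau)}{(1+v)^{j+1}}.
\]
It follows by induction that
\[
\Delta^mP^m=k(k-1)\cdots(k-m+1)\,\frac{(2m)!}{m!}\,\frac{\tau^m}{(1+v)^m}.
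\]
This vanishes exactly when $m>k$. The trace of $\Hes P$ in the original
coordinates is $\Delta P\neq0$, so $P$ is not HN.
For the last statement, take $k=1$ and add unused variables.
\end{proof}

\subsection{Power Series in Two Variables}

\begin{propo}\label{TwoVar}
Let $n\leq2$, and let $P\in\bC[[z]]$ satisfy $o(P)\geq2$ and $\Delta^mP^m=0$
for $m\gg0$. Then $P$ is HN.
\end{propo}

\begin{proof}
If $n=1$, then $P^m$ has order at least $2m$ and is killed by $\p_z^{2m}$,
so $P=0$. Let $n=2$ and $P\neq0$. We choose coordinates $u,v$ with
$\Delta=\p_u\p_v$.

Give $u$ and $v$ any positive weights, and let $W$ be the part of $P$ of lowest
weight. It is a polynomial. Since $\Delta$ is homogeneous for these weights,
$\Delta^mW^m=0$ for $m\gg0$. So $W$ is HN by Corollary \ref{Poly}.
The vanishing of the trace and of the determinant of its Hessian gives
$W=\varphi(u)+\psi(v)$ with $\varphi''\psi''=0$.
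As $o(W)\geq2$, the polynomial $W$ is a multiple of $u^e$ or of $v^e$ for some
$e\geq2$.

Thus the Newton polygon of $P$ has no compact edge, and its only vertex lies on
an axis. By symmetry we may assume that $u^2$ divides $P$.
For large $m$, the series $\p_v^mP^m$ is then divisible by $u^{2m}$ and killed
by $\p_u^m$, so it is zero. Hence $P^m$ is a polynomial in $v$ of degree less
than $m$ over the field $L=\bC((u))$. Now $P=P^{m+1}/P^m$ lies in $L(v)$ and is
integral over $L[v]$, so $P\in L[v]$. Since $m\deg_vP<m$, the series $P$ depends
only on $u$. Such a series is HN.
\end{proof}

\subsection{Operators of Higher Order}

Zhao \cite{Z3} extended the vanishing conjecture to all differential operators
with constant coefficients. For such operators we have the following result.
The example in its proof adapts the construction of C. D. Long
\cite[Section 4]{L} for Gaussian moments; see also A. Dvorsky \cite{D}.

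\begin{theo}\label{Order}
Let $r\geq1$. The following statements are equivalent.
\begin{enumerate}
\item For every homogeneous operator $\Lambda$ of order $r$ with constant
coefficients, in any number of variables, and every polynomial $P$,
if $\Lambda^mP^m=0$ for $m\gg0$, then $\Lambda^mP^m=0$ for all $m\geq1$.
\item $r\leq2$.
\end{enumerate}
\end{theo}

\begin{proof}
If $r=1$, we may assume $\Lambda=\p_{z_1}$. Then $m\deg_{z_1}P<m$ for large
$m$, so $P$ does not involve $z_1$. If $r=2$, we may assume that $\Lambda$ is
the Laplace operator in some of the variables. We then apply Corollary
\ref{Poly} for each value of the other variables.

For $r=3$, let $k\geq2$, $q=\sum_{i=1}^ku_iv_i$ and
$\Delta'=\sum_{i=1}^k\p_{u_i}\p_{v_i}$, and set
\[
\Lambda=\p_w(\p_x\p_y+\Delta'),\qquad P=(w+x)(wy-q).
\]
Both are homogeneous of degree $3$, so $\Lambda^mP^m$ is a constant and may be
computed at the origin. We expand $(\p_x\p_y+\Delta')^m$ and $(wy-q)^m$ by the
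binomial theorem. Only the terms that pair $(\Delta')^j$ with $q^j$ contribute.
From $\Delta'q^j=j(j+k-1)q^{j-1}$ we get
$(\Delta')^j(-q)^j=j!^2\binom{-k}j$. Moreover,
\[
\p_w^m(\p_x\p_y)^{m-j}\big[(w+x)^m(wy)^{m-j}\big]=m!\,(m-j)!^2\binom mj.
\]
Hence, by Vandermonde's identity,
\[
\Lambda^mP^m=m!^3\sum_{j=0}^m\binom mj\binom{-k}j
=m!^3\binom{m-k}m=(-1)^m\,m!^3\binom{k-1}m.
\]
This is zero for $m\geq k$ and nonzero for $m=1$.

For $r>3$, we multiply $\Lambda$ by $\p_\xi^{r-3}$ and $P$ by $\xi^{r-3}$,
where $\xi$ is a new variable. This multiplies $\Lambda^mP^m$ by $((r-3)m)!$.
\end{proof}

\section{\bf Applications to the Vanishing Conjecture}\label{S6}

We first recall what we need from \cite{Z1}. Let $o(P)\geq2$ and
$F_t(z)=z-t\nabla P(z)$. The formal inverse of $F_t$ is $z+t\nabla Q_t(z)$ for
a unique $Q_t\in\bC[[z,t]]$ of order at least $2$ in $z$.
By \cite[Theorem 2.6]{Z1},
\begin{equation}\label{HJ}
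\frac{\p Q_t}{\p t}=\frac12\la\nabla Q_t,\nabla Q_t\ra.
\end{equation}
If $P$ is HN, then by \cite[Theorem 3.4]{Z1}, for every $k\geq1$,
\begin{equation}\label{Zhao}
Q_t^k=k!\sum_{m=0}^\infty\frac{t^m}{2^m\,m!\,(m+k)!}\,\Delta^mP^{m+k}.
\end{equation}

For HN series, \cite[Theorem 6.2]{Z1} shows that the condition
``$\Delta^mP^{m+k}=0$ for $m\gg0$'' does not depend on $k\geq1$, and Zhao
expected this to hold without Hessian nilpotency. For entire $P$ his
expectation follows from Corollary \ref{Entire} with $f=P^k$.
For polynomials we obtain a sharper statement.

\begin{theo}\label{Invert}
Let $P\in\bC[z]$ with $o(P)\geq2$ and $\deg P\leq d$, where $d\geq3$,
and let $k\geq1$. The following statements are equivalent.
\begin{enumerate}
\item $z-t\nabla P$ has an inverse with components in $\bC[z,t]$.
\item $\Delta^mP^{m+k}=0$ for $m\gg0$.
\item $\big(\|\Delta^mP^{m+k}\|_R/m!^2\big)^{1/m}\to0$ for every $R>0$.
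\item For some $M\geq0$, we have $\Delta^mP^{m+1}=0$ whenever
$M<m\leq(d-1)M+d+n$.
\end{enumerate}
\end{theo}

\begin{proof}
We may assume $P\neq0$. Suppose that $(1)$ holds. Then $\det(I-t\Hes P)$ is a
unit of $\bC[z,t]$, so it equals $1$ and $P$ is HN. Also $Q_t$ is a polynomial,
so $(2)$ and $(4)$ follow from Eq.\,(\ref{Zhao}). Clearly $(2)$ implies $(3)$.

Suppose that $(3)$ holds. Then $P$ is HN, by Corollary \ref{Entire} with
$f=P^k$. Applying $\Delta^{k-1}$ to $\Delta^mP^{m+k}$ and using
Eq.\,(\ref{Cauchy}), we see that $(3)$ also holds for $k=1$.
By Eq.\,(\ref{Zhao}), $Q_t(z)$ is then an entire function of $(z,t)$.
So the polynomial map $(z,t)\mapsto(F_t(z),t)$ has an entire left inverse and
is injective. An injective polynomial self-map of $\bC^{n+1}$ has a polynomial
inverse (see \cite[Theorem 2.1]{BCW}), and $(1)$ follows.

Suppose that $(4)$ holds. Then $P$ is HN, by Theorem \ref{Window} with $f=P$.
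We finish with the gap argument of D. Wright \cite{W}.
Write $Q_t=\sum_mq_mt^m$. By Eq.\,(\ref{Zhao}), each $q_m$ is a polynomial,
and $q_m=0$ for $M<m\leq2M+1$. By Eq.\,(\ref{HJ}),
\[
2(m+1)\,q_{m+1}=\sum_{i+j=m}\la\nabla q_i,\nabla q_j\ra.
\]
If $m\geq2M+1$, each term on the right has an index larger than $M$.
By induction, $q_m=0$ for all $m>M$, and $(1)$ follows.
\end{proof}

If $P$ is a counterexample to the vanishing conjecture, then $\Delta^m(fP^m)$
is eventually zero for $f=1$ but not for $f=P$.
The last result describes all the multipliers $f$ for which it is.

\begin{propo}\label{Mult}
Let $P,f\in\bC[z]$ with $f\neq0$. The following statements are equivalent.
\begin{enumerate}
\item $\Delta^m(fP^m)=0$ for $m\gg0$.
\item $P$ is HN, and the problem $(\ref{E-Wave})$ has a polynomial solution
that is constant along every ray of $P$.
\end{enumerate}
\end{propo}

\begin{proof}
If $(1)$ holds, then $P$ is HN by Corollary \ref{Poly}, and $\Phi$ is a
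polynomial by Eq.\,(\ref{Expand}). It solves Eq.\,(\ref{E-Wave}), and it is
constant along rays by Theorem \ref{Main}.
Conversely, a solution as in $(2)$ has the value $f(a)$ along the ray at $a$.
Since $\chi_a=1$, it equals $\Phi$ by Proposition \ref{Wave}.
Hence $\Phi(0,t,z)=\sum_mg_m(z)t^m$ is a polynomial, which is $(1)$.
\end{proof}

We close by summarizing. Every polynomial $P$ with $o(P)\geq2$ belongs to
exactly one of three classes.
\begin{enumerate}
\item[$\bullet$] $P$ is not HN. Then, for every $f\neq0$, the sequence
$\Delta^m(fP^m)$ has the maximal order of growth: on a large polydisc it
exceeds $c^m\,m!^2$, for some $c>0$ and infinitely many $m$.
\item[$\bullet$] $P$ is HN, but $z-t\nabla P$ has no polynomial inverse.
Then $\Delta^mP^m=0$ for all $m\geq1$, while $\Delta^mP^{m+k}$ has the maximal
order of growth for every $k\geq1$. The examples in \cite{P} and \cite{B}
belong to this class.
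\item[$\bullet$] $z-t\nabla P$ has a polynomial inverse.
Then $\Delta^mP^{m+k}=0$ for every $k\geq0$ and $m\gg0$.
\end{enumerate}

\end{document}
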